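\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\bn}{\mathbf n}
\newcommand{\st}{\mathsf t}
\newcommand{\sd}{\mathsf d}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ho}{{\circ}}
\newcommand{\db}{{\bullet}}
\newcommand{\hp}{\hat\psi}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\remark}{\medskip\noindent{\sl Remark.}\quad}

\title{Quasiparticle weight of the $1/r$ Hubbard chain\\
and spinon form factors}
\author{Claude}
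\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasiparticle weight of the Hubbard chain with $1/r$ hopping is
computed for every repulsion $U$ and every density. At half filling it
equals $(1-U^2/W^2)^{1/4}$ below the Mott transition at the band width
$U=W$, and it vanishes above. The Fock space is cut into small blocks by
means of the degenerate affine Hecke algebra. Matrix elements of the
electron and spin operators between blocks are then given by product
formulas. This also yields the electron spectral function of the metal
and the dynamical spin structure factor of the insulator, exactly, in
finite ranges of energy.
\end{abstract}

\section{Introduction}

At a Mott transition the electron should disappear from the low energy
spectrum: its weight $Z$ in the lowest excitation should fall to zero.
We compute $Z$ for a Hubbard chain which has such a transition at a
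nonzero coupling. The Hamiltonian on $L$ sites is
\begin{equation}\label{H}
H=\frac WL\,T+UD,\qquad
T=\sum_{j\ne k}\sum_{\sigma=\up,\dn}
\frac{\psi^\dagger_{j\sigma}\psi_{k\sigma}}{2i\sin\frac{\pi(j-k)}L},\qquad
D=\sum_j n_{j\up}n_{j\dn}.
\end{equation}
Take the ground state with an even number $N\le L$ of electrons, remove
an electron at the Fermi momentum, and project onto the ground states
with $N-1$ electrons. We prove that, as $N/L\to\nu\in(0,1]$, the squared
norm of the result tends to
\begin{equation}\label{Z}
Z=\left(\frac{W-U+R_F}{2W}\right)^{1/2}
\left(\frac{W+U}{R_F}\right)^{1/4},\qquad
R_F=\sqrt{(W+U)^2-4\nu UW}.
\end{equation}
For $\nu=1$ this is $(1-U^2/W^2)^{1/4}$ if $U<W$, and $0$ otherwise.

The model is due to Gebhard and Ruckenstein~\cite{GR}. They conjectured
its spectrum and inferred a Mott transition at $U=W$, $\nu=1$. For
$U\to\infty$ at half filling it reduces to the Haldane--Shastry chain.
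Its two Yangian symmetries were found by G\"ohmann and
Inozemtsev~\cite{GI}. The conjectured spectrum has been used to discuss
thermodynamics and low energy behaviour~\cite{GGR}, variational
states~\cite{DBD} and the time evolution of $D$~\cite{KE}. A spectrum,
however, does not tell how an electron operator acts. The momentum
distribution has been studied numerically~\cite{GL}. At $U=\infty$ the
ground state is the Gutzwiller state~\cite{WZC}, whose momentum
distribution is known~\cite{MV}, as is the spin dynamics at half
filling~\cite{HZ}. For $0<U<\infty$ we know of no earlier exact formula
for $Z$, or for a one-electron or spin spectral function.

We start from the method by which Jimbo, Kedem, Konno, Miwa and
Petersen~\cite{JKKMP}, after~\cite{BGHP,BPS}, decompose level-$1$
modules. The commuting generators of an affine Hecke algebra act on
auxiliary variables and induce a hidden action on the space of states.
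Their eigenvalues cut this space into pieces labelled by spinons, and a
count of dimensions shows that nothing is missed. Applied to the Fock
space, the method gives blocks on which $T$ and $D$ are sums of
independent spins. Our subject is what happens \emph{between} blocks. A
Fourier mode of the electron shifts $T$ by a fixed amount, and it shifts
$D$ by one of two adjacent amounts. These two facts determine how its
matrix elements depend on $U$. Relations of this kind were used by
Baxter~\cite{Bax} and by Iorgov et al.~\cite{ISTPG} for the order
parameter of the superintegrable chiral Potts chain, and our
Proposition~\ref{product} is the counterpart of their product formulas.
We give a direct proof, which allows the two blocks to share spins, as
they do here.

The text is arranged as follows. In Section~\ref{sec:hecke} we construct
a basis of the Fock space labelled by words. In Section~\ref{sec:dec} we
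deduce the block form of $T$ and $D$. This is the form proposed
in~\cite{GR,DBD}; we need it as a tool and know of no published proof to
quote (cf.~\cite{Ino}). Section~\ref{sec:ff} contains a selection rule
and the form factors for finite $L$. In Section~\ref{sec:lim} we let
$L\to\infty$. We obtain~\eqref{Z} and, at half filling, two spectral
functions in closed form: that of the electron for $U<W$ and energies
below $(W-U)/2$, and that of the spin for $U>W$ and energies below
$U-W$. We do not compute the contributions of states with more than two
spinons and holons, which lie above these bounds. Two auxiliary
calculations are left to the appendices.

We assume $U,W>0$, and use the notation
\begin{gather*}
\kappa_m=m-\frac{L+1}2,\qquad x_m=\frac{2m}L-1,\qquad \Gamma_m=m(L-m),\\
R(x)=\sqrt{W^2+U^2-2UWx},\\
\varepsilon_s(x)=\frac{R(x)+Wx-U}4,\qquad
\varepsilon_c(x)=\frac{R(x)-Wx+U}4 .
\end{gather*}
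The last three functions are nonnegative and strictly concave on
$[-1,1]$, and positive in the interior.

\section{Hecke Algebra Action}\label{sec:hecke}

\subsection{Fock Space}

Let $\cH$ be the Fock space of the fermions $\psi_{j\sigma}$
($1\le j\le L$). Put $\zeta_j=e^{\pi ij/L}$ and, for $j\ne k$,
\[
\tau_{jk}=\frac{\zeta_j\zeta_k}{\zeta_j^2-\zeta_k^2},\qquad
\theta_{jk}=\frac12\,\frac{\zeta_j^2+\zeta_k^2}{\zeta_j^2-\zeta_k^2},\qquad
E^\sigma_{jk}=\psi^\dagger_{j\sigma}\psi_{k\sigma}.
\]
Both $\tau$ and $\theta$ are imaginary and antisymmetric, and
$T=\sum\tau_{jk}E^\sigma_{jk}$. For $1\le p\le L$ the sum of $z^p/(1-z)$
over the $L$-th roots of unity $z\ne1$ is $\kappa_p$. Hence
\begin{equation}\label{saw}
\sum_{k\ne j}\theta_{jk}(\zeta_k/\zeta_j)^{2d}=d-\frac L2\sgn d
\qquad(|d|<L),
\end{equation}
and in terms of
$\hp_{p\sigma}=L^{-1/2}\sum_j\zeta_j^{1-2p}\psi_{j\sigma}$ we have
\begin{equation}\label{mom}
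T=\sum_{p,\sigma}\kappa_p\hp^\dagger_{p\sigma}\hp_{p\sigma},\qquad
D=\frac1L\sum_{p+q\equiv p'+q'\ (L)}
\hp^\dagger_{p'\up}\hp_{p\up}\hp^\dagger_{q'\dn}\hp_{q\dn}.
\end{equation}

A site carries one of the spin letters $\up,\dn$ or one of the charge
letters $\ho,\db$, where $\psi^\dagger_{j\ho}=1$ and
$\psi^\dagger_{j\db}=\psi^\dagger_{j\up}\psi^\dagger_{j\dn}$. Let
$P_j^\alpha$ project onto the letter $\alpha$ at site $j$, and set
$n_\alpha=\sum_jP_j^\alpha$, $P_j=P_j^\up+P_j^\dn$, $\bar P_j=1-P_j$.
Let $\Pi_{jk}$ be the unitary which fixes the vacuum and exchanges
$\psi_{j\sigma}$ with $\psi_{k\sigma}$. Write $T=T_-+T_0+T_+$ according
to the change of $D$. Then
\begin{equation}\label{T0}
T_0=\sum_{j\ne k}\tau_{jk}P_j\bar P_k\Pi_{jk}.
\end{equation}
We put $G=[T_-,T_+]$ and
$\tilde D=D-N/2+L/4=\sum_j(n_{j\up}-\frac12)(n_{j\dn}-\frac12)$. The
operators $S^+=\sum_j\psi^\dagger_{j\up}\psi_{j\dn}$ and
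$\eta^+=\sum_j\psi^\dagger_{j\db}$, and their adjoints $S^-,\eta^-$,
commute with $T$ and $\tilde D$.

\subsection{Dunkl Operators}

Let $\cR$ be the Hilbert space of functions on the bijections $\pi$ from
$L$ `particles' $a,b,\dots$ to the sites. Write
$\theta_{ab},\tau_{ab},\zeta_a$ for the functions
$\theta_{\pi_a\pi_b},\tau_{\pi_a\pi_b},\zeta_{\pi_a}$, and let $K_{ab}$
exchange $\pi_a$ and $\pi_b$. The operators
\[
Y_a=\sum_{b\ne a}u_{ab}K_{ab},\quad
u_{ab}=\theta_{ab}+\tfrac12\sgn(a-b),\qquad
h=\sum_{a\ne b}|\tau_{ab}|^2(1-K_{ab})
\]
are self-adjoint. The $Y_a$ are the Dunkl--Cherednik operators without
their derivative terms. They satisfy the relations of the degenerate
affine Hecke algebra~\cite{BGHP}: with $K=K_{a,a+1}$,
\begin{equation}\label{daha}
[Y_a,Y_b]=0,\qquad KY_a=Y_{a+1}K-1,\qquad [K,Y_b]=0\quad(b\ne a,a+1).
\end{equation}
For $r\in S_L$ let $\Des(r)=\{m\mid r^{-1}(m+1)<r^{-1}(m)\}$.

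\begin{prop}\label{vr}
$\cR$ has an orthonormal basis $v_r$ $(r\in S_L)$ such that
\[
Y_av_r=\kappa_{r(a)}v_r,\qquad hv_r=\sum_{m\in\Des(r)}\Gamma_m\,v_r .
\]
\end{prop}

\begin{proof}
We use descent monomials, as in~\cite{Gri}. Setting $z_a=\zeta_a^2$
defines a surjection $\C[z_1,\dots,z_L]\to\cR$. Regard $u_{ab}$ as a
rational function of $z$, put $\vartheta_a=z_a\partial/\partial z_a$,
and define on polynomials
\begin{align*}
\hat Y_a&=\kappa_a-\sum_{b\ne a}u_{ab}(1-K_{ab}),\\
\hat h&=-\sum_a(\vartheta_a\hat Y_a+\hat Y_a\vartheta_a)
=\sum_{a\ne b}\Bigl(2\theta_{ab}\vartheta_a
-\frac{z_az_b}{(z_a-z_b)^2}(1-K_{ab})\Bigr).
\end{align*}
The $\hat Y_a$ also obey~\eqref{daha}, and they commute with
multiplication by symmetric polynomials. Since $\sum_b\theta_{ab}=0$ in
$\cR$, the operators $\hat Y_a,\hat h$ descend to $Y_a,h$.

For $a<b$, the operator $z_b(z_b-z_a)^{-1}(1-K_{ab})$ has diagonal
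coefficient $1$ on the monomial $z^\mu$ if $\mu_b>\mu_a$, and $0$
otherwise. The other monomials it produces have a smaller
$\sum\mu_c^2$, or the same $\sum\mu_c^2$ and a larger $\sum c\mu_c$. So
all the $\hat Y_a$ and $\hat h$ are triangular. Let $r(a)$ be the rank
of $\mu_a$ in decreasing order, ties being broken from left to right,
and let $\mu^+$ be the decreasing rearrangement. The diagonal
coefficients on $z^\mu$ are $\kappa_{r(a)}$ for $\hat Y_a$, and
$\sum_m\Gamma_m(\mu^+_m-\mu^+_{m+1})$ for $\hat h$. Hence all
composition factors of $\cR$ are one-dimensional. Being self-adjoint,
the $Y_a$ and $h$ are simultaneously diagonalizable.

The monomials with a given $r$ correspond to the $\mu^+$ with
$\mu^+_m>\mu^+_{m+1}$ for $m\in\Des(r)$. So the generalized eigenspace
of the $\hat Y_a$ labelled by $r$ has Hilbert series
$t^{d}/\prod_{m=1}^L(1-t^m)$, with $d=\sum_{m\in\Des(r)}m$. It is a
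graded summand of a free module over the symmetric polynomials, hence
free on one generator of degree $d$. Its image in $\cR$ has dimension
at most $1$, and therefore exactly $1$, as $\dim\cR=L!$. Only one
monomial of degree $d$ has the label $r$, and it gives the stated
eigenvalue of $h$.
\end{proof}

By~\eqref{daha}, with $\delta=r(a+1)-r(a)$,
\begin{equation}\label{semi}
K_{a,a+1}v_r=\delta^{-1}v_r+c\,v_{r\circ(a,a+1)},\qquad |c|^2=1-\delta^{-2}.
\end{equation}
Let $S$ be a Young subgroup, each block of which is declared symmetric
or antisymmetric. Call $r$ \emph{regular} if, whenever $r^{-1}(m)$ and
$r^{-1}(m+1)$ lie in one block, $m\in\Des(r)$ holds exactly when this
block is antisymmetric.

\begin{lem}\label{young}
Fix a coset $r_0S$. A nonzero combination of the $v_r$ $(r\in r_0S)$
with the declared symmetry is unique up to a scalar. Its nonzero
coefficients are exactly those with $r$ regular.
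\end{lem}

\begin{proof}
Divide the coset into classes according to $\Des(r)$. A class consists,
block by block, of the linear extensions of a partial order whose
covering pairs are the $\{m,m+1\}$ within a block. Its elements are
therefore connected by steps~\eqref{semi} with $|\delta|>1$. At each
step the symmetry prescribes a nonzero ratio of the two coefficients.
The regular elements form one class. In any other class an offending
pair $m,m+1$ is adjacent in some linear extension. There
\eqref{semi} has $c=0$ and the wrong sign, so the coefficient vanishes.
\end{proof}

\subsection{Word Basis}

Fix $\bn=(n_\up,n_\dn,n_\ho,n_\db)$ with sum $L$, and put
$n=n_\up+n_\dn$. Give the particles the letters
$\alpha_1,\dots,\alpha_L$, in four blocks of these sizes and in this
order. Let $S_\bn$ be the Young subgroup, and $\cR^\bn\subset\cR$ the
functions antisymmetric in each spin block and symmetric in each charge
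block. Set
\[
\iota_\bn(f)=\sum_\pi \zeta_{\pi_1}\cdots\zeta_{\pi_n}\,f(\pi)\,
\psi^\dagger_{\pi_1\alpha_1}\cdots\psi^\dagger_{\pi_L\alpha_L}\ket0 .
\]
This map kills the orthogonal complement of $\cR^\bn$. On $\cR^\bn$ it
is a multiple of an isometry onto the states with letter content $\bn$.
An $S_\bn$-symmetric operator is carried to $\cH$ by the following rule.
Conjugate it by $\zeta_1\cdots\zeta_n$; replace $K_{ab}$ by
$\Pi_{\pi_a\pi_b}$, reversing the order of products; and replace sums
over particles by sums over sites, with the projectors $P_j^\alpha$ on
the left. For $a\le n<b$ the conjugation multiplies $K_{ab}$ by
$\zeta_a/\zeta_b$, so it turns $u_{ab}K_{ab}$ into $\tau_{ab}K_{ab}$.

Put $Y^\alpha=\sum_{\alpha_a=\alpha}Y_a$. Terms within a block cancel,
so $Y^\up+Y^\dn=T_0$ by~\eqref{T0}.

Let $w=w_1\cdots w_L$ be a word in the four letters. We say that $w$
has a \emph{dimer} at $m$ if $w_mw_{m+1}$ is $\up\dn$ or $\db\ho$.
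Dimers do not overlap. The remaining letters are \emph{monomers}. A
\emph{flip} exchanges $\up\leftrightarrow\dn$ or
$\ho\leftrightarrow\db$ at one place without changing the set of
dimers. The basis below is of Gelfand--Tsetlin type (cf.~\cite{TU}).

\begin{prop}\label{words}
$\cH$ has an orthonormal basis $\ket w$, indexed by all words, with the
following properties.
\begin{enumerate}
\item[(i)] $\ket w$ has the letter content of $w$, and
\[
Y^\alpha\ket w=\sum_{w_i=\alpha}\kappa_i\ket w,\qquad
G\ket w=\Bigl(\sum_{w_mw_{m+1}=\up\dn}\Gamma_m
-\sum_{w_mw_{m+1}=\db\ho}\Gamma_m\Bigr)\ket w .
\]
\item[(ii)] $\langle w'|S^+\ket w\ne0$ exactly when $w'$ arises from $w$
by a flip $\dn\to\up$. The same holds for $\eta^+$ and flips
$\ho\to\db$.
\end{enumerate}
\end{prop}

\begin{proof}
Words of content $\bn$ correspond to the cosets
$\{r\mid w_{r(a)}=\alpha_a\text{ for all }a\}$ of $S_\bn$. Their number
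is $\dim\cR^\bn$. By Lemma~\ref{young} each coset carries exactly one
line $\C f_w\subset\cR^\bn$. Let $\ket w$ be $\iota_\bn(f_w)$,
normalized. The regular elements of the coset have the descent set
\[
\{m\mid w_{m+1}\text{ is a spin letter and }w_mw_{m+1}\ne\up\dn\}
\cup\{m\mid w_mw_{m+1}=\db\ho\}.
\]
The eigenvalue of $Y^\alpha$ is clear. In Appendix~\ref{app:G} we show
\begin{equation}\label{Gid}
G=\sum_{a\le n}\Bigl(\frac{L^2-1}4+Y_a-Y_a^2\Bigr)-h .
\end{equation}
As $(L^2-1)/4+\kappa_i-\kappa_i^2=\Gamma_{i-1}$, this proves (i).

We have $S^+\iota_\bn(f_w)=n_\dn\iota_{\bn'}(f_w)$, where $\bn'$ is
obtained by relabelling the first $\dn$ particle as $\up$. So the matrix
element in (ii) is a nonzero multiple of $\langle f_{w'},f_w\rangle$. It
vanishes unless the two cosets share an element regular for both, and
then $w'$ is a flip of $w$. Conversely, suppose that $w'$ is the flip of
$w$ at $i$. Then $w_{i+1}\ne\dn$, so some regular $r$ for $w$ puts $i$
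first in the $\dn$ block. This $r$ is also regular for $w'$. The two
cosets meet in $r(S_\bn\cap S_{\bn'})$. The parts of $f_w$ and $f_{w'}$
supported there are nonzero, and proportional by Lemma~\ref{young}.
Hence $\langle f_{w'},f_w\rangle\ne0$. For $\eta^+$ one puts $i$ last in
the $\ho$ block, which is possible since $w_{i+1}\ne\ho$.
\end{proof}

\subsection{Yangian Generators}

\begin{prop}\label{yang}
The operators $\Lambda=Y^\up-Y^\dn+n_\up$ and
$\Lambda'=Y^\ho-Y^\db-n_\ho$ commute with $T$ and $\tilde D$.
\end{prop}

\begin{proof}
Only $T$ needs an argument. The rule above gives $\Lambda=J+S^+S^-$ and
$\Lambda'=J'-\eta^-\eta^+$, where
\begin{align*}
J&=\sum_{j\ne k}\bigl(2\theta_{jk}P_j^\up P_k^\dn
+\tau_{jk}(P_j^\up-P_j^\dn)\bar P_k\bigr)\Pi_{jk},\\
J'&=\sum_{j\ne k}\bigl(2\theta_{jk}P_j^\ho P_k^\db
+\tau_{jk}(P_j^\ho-P_j^\db)P_k\bigr)\Pi_{jk}.
\end{align*}
These are Yangian generators of~\cite{GI}. We check their conservation
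directly. One has
\[
J=\sum_{j\ne k}\Bigl(2\theta_{jk}E^\up_{jk}E^\dn_{kj}
+\tau_{jk}E^\up_{jk}(1-n_{j\dn}-n_{k\dn})
-\tau_{jk}E^\dn_{jk}(1-n_{j\up}-n_{k\up})\Bigr).
\]
The quadratic part commutes with $T$. By~\eqref{saw}, the coefficient of
$\hp^\dagger_{p'\up}\hp_{p\up}\hp^\dagger_{q'\dn}\hp_{q\dn}$ is
$-\frac12(\sgn(p-q')+\sgn(p'-q))$ if $p+q\equiv p'+q'$ modulo $L$, and
zero otherwise. If $p+q-p'-q'=\pm L$, the two signs are opposite. Hence
$[J,T]=0$. The automorphism
$\psi_{j\dn}\leftrightarrow\psi^\dagger_{j\dn}$ fixes $T$, exchanges
$P^\up\leftrightarrow P^\db$ and $P^\dn\leftrightarrow P^\ho$, and sends
$\Pi_{jk}$ to $-\Pi_{jk}$. It maps $J$ to $J'$.
\end{proof}

\section{Decomposition}\label{sec:dec}

\subsection{Blocks}

The \emph{pattern} $\cP$ of a word records its monomers, with their
letters, and the places of its dimers. Let $A$ be the set of places of
the spin monomers (spinons), $B$ that of the charge monomers (holons),
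and $\cD$ that of the dimers. Let $\cH_\cP$ be the span of the
$2^{|\cD|}$ vectors $\ket w$ with pattern $\cP$.

\begin{lem}
Each $\cH_\cP$ is invariant under $T$.
\end{lem}

\begin{proof}
A flip $\dn\to\up$ at $i$ changes $\Lambda$ by $2\kappa_i+1$. So the
part of $S^+$ which flips at $i$ is an eigencomponent for
$\operatorname{ad}\Lambda$, and it commutes with $T$ by
Proposition~\ref{yang}. The same applies to $S^-$ and $\eta^\pm$. If
$\Xi$ is a product of these flip operators, then $\Xi^\dagger\Xi$ is
diagonal and commutes with $T$. Thus $\langle w'|T\ket w\ne0$ implies
that the same products kill $\ket w$ and $\ket{w'}$.

A maximal run of spin monomers reads $\dn\cdots\dn\up\cdots\up$, and
flips move the boundary freely. Runs of charge monomers are similar. So
for each monomer $i$ of $w$ some $\Xi$ acts at $i$ and does not kill
$\ket w$. Then $i$ is a monomer of $w'$ too, with the same letter.
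Exchanging $w$ and $w'$, we see that the patterns agree.
\end{proof}

Attach to each dimer $m$ a copy of $\C^2$ with the matrices
\[
\st_m=\frac12\begin{pmatrix}x_m&\sqrt{1-x_m^2}\\\sqrt{1-x_m^2}&-x_m\end{pmatrix},
\qquad
\sd_m=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
On $V_\cD=\bigotimes_{m\in\cD}\C^2$ put $\st=\sum\st_m$ and
$\sd=\sum\sd_m$.

\begin{prop}\label{block}
There is a unitary identification $\cH_\cP\simeq V_\cD$ under which
\[
T=\frac12\Bigl(\sum_{i\in A}\kappa_i-\sum_{i\in B}\kappa_i\Bigr)+L\,\st,
\qquad
\tilde D=\frac{|B|-|A|}4+\sd .
\]
\end{prop}

\begin{proof}
By~\eqref{mom}, $D$ changes $T$ by $0$ or $\pm L$. Thus
$(\operatorname{ad}T)^3D=L^2(\operatorname{ad}T)D$, which is a
Dolan--Grady relation~\cite{DG,Dav}. Its components raising $D$ by $2$
and by $1$ read
\begin{equation}\label{dg}
[T_+,[T_0,T_+]]=0,\qquad [T_0,[T_0,T_+]]-2[G,T_+]=L^2T_+ .
\end{equation}
Write $T_+=\sum_yX_y$ with $[T_0,X_y]=yX_y$. Since $[G,T_0]=0$, the
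second relation gives $[G,X_y]=-\frac12(L^2-y^2)X_y$. Now separate the
first relation, and the equation $G=[T_-,T_+]$, into weight components
for $T_0$ and $G$. We get $[X_y,X_{y'}]=[X_y^\dagger,X_{y'}]=0$ for
$y\ne y'$. Consequently $G=\sum G_y$ with $G_y=[X_y^\dagger,X_y]$, and
$[G_y,X_y]=-\frac12(L^2-y^2)X_y$.

Let $v\in\cH_\cP$ be the word in which all dimers are $\up\dn$. It spans
the lowest eigenspace of $D$ in $\cH_\cP$. Converting the dimer $m$ to
$\db\ho$ changes $(T_0,G)$ by $(L-2m,-2\Gamma_m)$. Hence $X_yv=0$ unless
$y=L-2m$ with $m\in\cD$; denote that operator by $X^{(m)}$. Moreover
$(X^{(m)})^2v=0$, because $m'+m''=2m$ and
$\Gamma_{m'}+\Gamma_{m''}=2\Gamma_m$ force $m'=m''$. With
$\mu_m=\|X^{(m)}v\|^2$ we find
\[
0=X^{(m)\dagger}(X^{(m)})^2v=2(\mu_m-\Gamma_m)X^{(m)}v,
\]
so $\mu_m$ is $0$ or $\Gamma_m$. But
$\sum\mu_m=\langle v,Gv\rangle=\sum_{m\in\cD}\Gamma_m$, so all
$\mu_m=\Gamma_m$. The products of distinct operators
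$\Gamma_m^{-1/2}X^{(m)}$, applied to $v$, are then $2^{|\cD|}$
orthonormal vectors. They form a basis, in which $T$ and $\tilde D$ have
the stated form; note that
$\sqrt{\Gamma_m}=\frac L2\sqrt{1-x_m^2}$ and $\sum_i\kappa_i=0$.
\end{proof}

The matrix $W\st_m+U\sd_m$ has eigenvalues $\pm R(x_m)/2$. Let
$\Psi_\cP$ be the unit eigenvector of $H$ in $\cH_\cP$ with every dimer
in its lower state. Let $\Psi^0_\cP$ and $\Psi^\infty_\cP$ be the lowest
unit eigenvectors of $T$ and of $D$ in $\cH_\cP$. The spectrum of $T$ on
$\cH_\cP$ lies in $T_\cP+L\mathbb Z_{\ge0}$, where, with
$y_i=2\kappa_i/L$,
\begin{equation}\label{TP}
T_\cP=\sum_{i\in A}\kappa_i+\sum_{m\in\cD}(m-L)
=-\frac{L^2}4+\frac L4\Bigl(\sum_{i\in A}(1+y_i)+\sum_{i\in B}(1-y_i)\Bigr).
\end{equation}

\subsection{Ground States}

\begin{prop}\label{ground}
Let $2\le N\le L$ be even. The ground state $\Psi_N$ with $N$ electrons
is unique. Its pattern $\cP_N$ has dimers at $1,3,\dots,N-1$ and letters
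$\ho$ elsewhere. The ground states with $N-1$ electrons are spanned by
vectors $\Psi_\cP$ in which $\{1,\dots,N-1\}$ is filled by dimers and a
single spinon, placed at $1$ or at $N-1$.
\end{prop}

\begin{proof}
To the energy of $\Psi_\cP$ a spinon at $i$ contributes $Wy_i/2$, a
monomer $\db$ contributes $U$, and a dimer contributes
$Wx_m-2\varepsilon_s(x_m)=U-2\varepsilon_c(x_m)$. The last quantity is
less than $U$ and strictly increasing in $m$. So the energy drops if we
push the spinons and dimers to the left and trade each monomer $\db$ for
a dimer. A minimizing pattern with $N'\le L$ electrons therefore fills
$\{1,\dots,N'\}$ by spinons and dimers, and maximizes
$\sum_{m\in\cD}\varepsilon_s(x_m)$.

If $i<j$ are consecutive spinons, refilling $\{i,\dots,j\}$ by dimers
increases this sum, by Lemma~\ref{alt}. So there is at most one spinon.
Moving it from $i$ to $i+2$ adds
$\varepsilon_s(x_i)-\varepsilon_s(x_{i+1})$ to the sum. This increment
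is strictly increasing in $i$, so the maximum is at an end.
\end{proof}

For even $L$, let $\Omega$ be $H-UN/2$ minus its eigenvalue on $\Psi_L$.

\begin{lem}\label{energy}
Uniformly in $\cP$ as $L\to\infty$, the eigenvalues of $\Omega$ on
$\cH_\cP$ are
\[
\sum_{i\in A}\varepsilon_s(y_i)+\sum_{i\in B}\varepsilon_c(y_i)
+\sum_{m}R(x_m)+o(1),
\]
where $m$ runs over the dimers in the upper state.
\end{lem}

\begin{proof}
On $\Psi_\cP$ the operator $H-UN/2$ equals
$-UL/2+\sum_B(U-Wy_i)/2-2\sum_\cD\varepsilon_s(x_m)$. Replace each
$2\varepsilon_s(x_m)$ by $\varepsilon_s(y_m)+\varepsilon_s(y_{m+1})$ to
get the formula. The errors are second differences of a concave function
with step $1/L$. Their sum is bounded by
$\varepsilon_s(y_1)-\varepsilon_s(-1)+\varepsilon_s(y_L)-\varepsilon_s(1)$,
which tends to $0$.
\end{proof}

\section{Form Factors}\label{sec:ff}

\subsection{Selection Rule}

We say that a linear map $\Phi:V_\cD\to V_{\cD'}$ has \emph{type}
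$(\delta,\delta')$ if it shifts $\st$ by $\delta$ and is a sum of two
maps which shift $\sd$ by $\delta'+\frac12$ and $\delta'-\frac12$.

In a factor $\C^2$ with parameter $x$ we label lines by
$u\in\C\cup\{\infty\}$, through the vector
\[
v(u)=\bigl(\sqrt{1-x^2},\;u-x\bigr).
\]
The upper and lower eigenlines of $\st_m$ are $u=1$ and $u=-1$. Those of
$\sd_m$ are $u=\infty$ and $u=x$.

Pair each factor of $V_{\cD'}$ with a vector by means of the
determinant. This turns $\Phi$ into a multilinear form $F$ in
$d=|\cD|+|\cD'|$ vectors. As the determinant is
$\mathfrak{sl}_2$-invariant, $F$ is supported on the weight $-\delta$
for $\st$ and on the weights $-\delta'\pm\frac12$ for $\sd$. So at the
four points of $(\mathbb P^1)^d$ where every factor has $u=1$, $-1$,
$\infty$, $x$ respectively, $F$ vanishes to orders at least
\begin{equation}\label{orders}
\frac d2+\delta,\qquad \frac d2-\delta,\qquad
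\frac{d-1}2+\delta',\qquad \frac{d-1}2-\delta'.
\end{equation}

\begin{prop}\label{select}
If $\Phi\ne0$ has type $(\delta,\delta')$, then
$|\delta|+|\delta'|\le\frac12$.
\end{prop}

\begin{proof}
Any two of the four points provide a basis in each factor. Expanding $F$
in the product basis, we see that the two orders add up to at most $d$.
\end{proof}

\subsection{Product Formula}

The next lemma is in substance known from the study of blow-ups of
projective space~\cite{CT}. We include a short proof.

\begin{lem}\label{unique}
Let $(a_m,b_m)$, $1\le m\le 2k-1$, be pairwise linearly independent
vectors. Up to a scalar there is at most one homogeneous polynomial $f$
of degree $k-1$, of degree at most $1$ in each of
$\xi_1,\dots,\xi_{2k-1}$, which is killed by $\sum a_m\partial_m$ and
$\sum b_m\partial_m$.
\end{lem}

\begin{proof}
The case $k=1$ is trivial. For $k>1$, linear combinations bring the two
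operators to the form $\partial_{2k-1}+\sum'a_m\partial_m$ and
$\partial_{2k-2}+\sum'b_m\partial_m$. Here $\sum'$ runs over
$m\le2k-3$, and the new $a_m,b_m$ are nonzero. Then $f$ is determined by
$f_0=f|_{\xi_{2k-2}=\xi_{2k-1}=0}$, and $\partial_{2k-1}^2f=0$ gives
$(\sum'a_m\partial_m)^2f_0=0$.

View $\sum'a_m\partial_m$ as the lowering operator on a product of
$2k-3$ spins $\frac12$. The vector $f_0$ has weight $\frac12$ and is
killed by its square. So it is killed by the raising operator. Replace
each monomial of $f_0$ by the complementary one. We get a polynomial of
degree $k-2$ killed by $\sum'a_m^{-1}\partial_m$, and likewise by
$\sum'b_m^{-1}\partial_m$. Induction applies.
\end{proof}

Suppose that $|\cD|=|\cD'|+1$. Put $\chi_m=1$ on $\cD\setminus\cD'$ and
$\chi_m=-1$ on $\cD'\setminus\cD$. With $R_m=R(x_m)$, and with $m,m'$
running independently over the union of these two sets, define
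\begin{equation}\label{cF}
\cF_{W,U}=\frac1{2W}\prod_m\bigl((W+R_m)^2-U^2\bigr)^{\chi_m}
\prod_{m,m'}(R_m+R_{m'})^{-\chi_m\chi_{m'}} .
\end{equation}

\begin{prop}\label{product}
Let $\Phi:V_\cD\to V_{\cD'}$ have type $(\frac12,0)$. Let $\Psi,\Psi'$
be the lowest unit eigenvectors of $W\st+U\sd$ in the two spaces, and
$\Psi^0,\Psi'^0$ those of $\st$. Then
\[
|\langle\Psi',\Phi\Psi\rangle|^2
=\cF_{W,U}\,|\langle\Psi'^0,\Phi\Psi^0\rangle|^2 .
\]
\end{prop}

\begin{proof}
\emph{Common dimers.} For each $m\in\cD\cap\cD'$ split $F$ into its
symmetric and antisymmetric parts in the two vectors attached to $m$,
and divide the antisymmetric part by their determinant. Each resulting
component is a polynomial in vectors $v_m$ with distinct parameters
$x_m$, of degree $1$ or $2$ in each. If $d$ is its total degree,
\eqref{orders} still holds. The four orders add up to $2d-1$.

Suppose that the degree in $v_l$ is $2$, and fix generic vectors $v_m$.
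We draw a curve through this point. Put $v_l(s)=v(s)$, and let $s_0$
label the line of $v_l$. For $m\ne l$ take a nonzero vector polynomial
$v_m(s)$ of degree at most $2$ which lies on the lines
$u=1,-1,\infty,x_m$ at $s=1,-1,\infty,x_l$, and on $\C v_m$ at $s=s_0$.
These are five linear conditions on six coefficients. We have
$v_m(s_0)\ne0$. Otherwise $v_m(s)/(s-s_0)$ would have degree at most $1$
and satisfy the first four conditions. But a M\"obius map fixing
$\pm1,\infty$ cannot send $x_l$ to $x_m$, and a map of constant
direction satisfies at most two of the conditions. On the curve our
component is a binary form of degree $2d-2$ with $2d-1$ zeros. So it
vanishes.

Hence $\Phi$ is the identity on the common factors, tensored with a map
of the same type between the others. We may assume
$\cD\cap\cD'=\emptyset$, $|\cD|=k$, $d=2k-1$.

\emph{The determinant.} Put $\xi_m=1/(u_m-1)$ and $t_m=1/(x_m-1)$.
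By~\eqref{orders}, $f=F/\prod(u_m-1)$ is a polynomial in $\xi$ of degree
at most $k-1$. It vanishes to order $k-1$ at $\xi=0$, at
$\xi=(-\frac12,\dots,-\frac12)$ and at $\xi=t$. So $f$ is homogeneous
and is killed by $\sum\partial_m$ and $\sum t_m\partial_m$. The
determinant with columns $t_m^a$ ($0\le a<k$) and $\xi_mt_m^b$
($0\le b<k-1$) has the same properties. By Lemma~\ref{unique}, $F$ is a
multiple of
\begin{equation}\label{det}
\det\bigl((u_m-1)x_m^a\ \big|\ (x_m-1)x_m^b\bigr),
\end{equation}
which is seen to be nonzero in~\eqref{ref} below. We may take $F$ equal
to~\eqref{det}.

\emph{Evaluation.} Taking the determinant with a real unit vector is,
up to sign, taking the scalar product with an orthogonal one. So we must
insert lower eigenvectors for $m\in\cD$ and upper ones for $m\in\cD'$,
and divide by their norms. For $\st$ this means $u_m=-\chi_m$. The
matrix is then block triangular, and $\|v(\mp1)\|^2=2(1\pm x)$. With
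$\Delta$ the Vandermonde product of the $x_m$, we get
\begin{equation}\label{ref}
|\langle\Psi'^0,\Phi\Psi^0\rangle|^2
=2\,\Delta(\cD)^2\Delta(\cD')^2\,
\frac{\prod_{\cD'}(1-x_m)}{\prod_{\cD}(1+x_m)} .
\end{equation}

Now scale to $W=1$. The vector $v(u)$ is an eigenvector of
$\st_m+U\sd_m$ when $u^2-1=2U(u-x)$, and then the eigenvalue is
$(u-U)/2$. So $u_m=U-\chi_mR_m$. Under this condition
\[
x-1=(u-1)\Bigl(1-\frac{u+1}{2U}\Bigr),\qquad
\|v(u)\|^2=\frac{(u^2-1)(u-U)}U .
\]
After we extract $u_m-1$ from each row of~\eqref{det}, the columns are
polynomials in $u_m$ of degrees $0,1,\dots,2k-2$. Therefore
\[
|F|=(2U)^{-k(k-1)}\prod_m|u_m-1|\prod_{m<m'}|u_m-u_{m'}| .
\]
It remains to divide $F^2/\prod\|v(u_m)\|^2$ by~\eqref{ref}. If
$\chi_m\ne\chi_{m'}$ then $|u_m-u_{m'}|=R_m+R_{m'}$. If
$\chi_m=\chi_{m'}$ then $|u_m-u_{m'}|=2U|x_m-x_{m'}|/(R_m+R_{m'})$.
Finally, with $g_m=(1+R_m)^2-U^2$,
\[
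\frac{(u_m-1)^2(1+x_m)}{\|v(u_m)\|^2}=\frac{g_m}{2R_m}\quad(m\in\cD),
\qquad
\frac{(u_m-1)^2}{(1-x_m)\|v(u_m)\|^2}=\frac{(2U)^2}{2R_mg_m}
\quad(m\in\cD').
\]
The powers of $2U$ cancel, and~\eqref{cF} results.
\end{proof}

In each factor a reflection exchanges $\st_m$ and $\sd_m$. So
Propositions~\ref{select} and~\ref{product} remain true when
$\st\leftrightarrow\sd$ and $W\leftrightarrow U$ are exchanged.

Below, $\cD\setminus\cD'=\{i,i+2,\dots,j-1\}$ and
$\cD'\setminus\cD=\{i+1,\dots,j-2\}$ for some odd $i$ and even $j>i$. We
then write $\cF_{W,U}(i,j)$ for~\eqref{cF}.

\subsection{The Electron}

The operator $\hp_{p\dn}$ shifts $T$ by $-\kappa_p$ and $\tilde D$ by
$\pm\frac12$. By Proposition~\ref{block}, its component
$\cH_\cP\to\cH_{\cP'}$ has a type $(\delta,\delta')$. Here
$\delta'=0$ if $|A|-|B|$ is unchanged, and
\begin{equation}\label{ell}
\delta=\frac{|\cD|-|\cD'|}2-\ell,\qquad
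\ell=\frac{T_{\cP'}-T_\cP+\kappa_p}L .
\end{equation}
The component vanishes unless $\ell$ is an integer.

Let $N=2M\le L$. For $i$ odd and $j$ even, $i<j\le N$, let $\cP_{ij}$ be
the pattern with $\up$ at $i$, with $\ho$ at $j$ and beyond $N$, and
with dimers elsewhere. By~\eqref{TP}, the component
$\cH_{\cP_N}\to\cH_{\cP_{ij}}$ has $\ell=0$, and so type $(\frac12,0)$,
for $p=(j-i+1)/2$. It vanishes for all other $p$.

\begin{prop}\label{ffZ}
We have
$|\langle\Psi_{\cP_{1N}},\hp_{M\dn}\Psi_N\rangle|^2=\cF_{W,U}(1,N)$.
\end{prop}

\begin{proof}
By~\eqref{TP}, $T_{\cP_N}=2\sum_{p\le M}\kappa_p$. So $\Psi^0_{\cP_N}$
is the Fermi sea $\Psi^0$, the unique state of least $T$ with $N$
electrons. In the same way $\Psi^0_{\cP_{1N}}=\hp_{M\dn}\Psi^0$ up to a
phase. Apply Proposition~\ref{product}.
\end{proof}

Put $\gamma_a=4^{-a}\binom{2a}a$.

\begin{prop}\label{ffe}
Let $N=L=2M$, and suppose that $\hp_{p\dn}$ has a nonzero component from
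$\cH_{\cP_L}$ to $\cH_{\cP'}$. Then either $T_{\cP'}-T_{\cP_L}>L/2$, or
$\cP'=\cP_{2a+1,L-2b}$ with $a,b\ge0$ and $a+b=M-p$. For all patterns of
the second kind,
\[
|\langle\Psi_{\cP'},\hp_{p\dn}\Psi_L\rangle|^2
=\gamma_a\gamma_b\,\cF_{W,U}(2a+1,L-2b).
\]
\end{prop}

\begin{proof}
A pattern with $L-1$ electrons has $|A|$ and $|B|$ odd. By
Proposition~\ref{select} and~\eqref{ell}, $\ell\ge(|A|+|B|-2)/4\ge0$. If
$\ell\ge1$, the first alternative holds. If $\ell=0$, there is one
spinon $i$ and one holon $j$, and~\eqref{TP} gives $j-i=2p-1$. This is
the second alternative.

By Proposition~\ref{product} it remains to expand $\hp_{p\dn}\Psi^0$.
Only patterns with $\ell=0$ occur, so this vector is a combination of
the $\Psi^0_{\cP_{2a+1,L-2b}}$. Let $D_0$ be the part of $D$ which
commutes with $T$. The lower eigenvector of $\st_m$ gives $\sd_m$ the
mean value $x_m/2$. So by Proposition~\ref{block}, $LD_0$ acts on
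$\Psi^0_{\cP_{2a+1,L-2b}}$ by $M(M-1)+b-a$. This eigenvalue separates
the terms.

Identify the momentum basis for $M$ up and $M-1$ down electrons with
products of Schur functions $s_\lambda(X)s_\mu(X')$. In degrees below
$M$ the band edges impose no restriction. There the shift
$\sum_k\hp^\dagger_{k+q,\sigma}\hp_{k\sigma}$ is multiplication by the
power sum $p_q(X)$ or $p_q(X')$, and its adjoint is
$q\,\partial/\partial p_q$ \cite[I.3, I.5]{Mac}. Put
$p^\pm_q=\frac12(p_q(X')\pm p_q(X))$. By~\eqref{mom}, $LD_0-M(M-1)$ is
the derivation $p_q^\pm\mapsto\pm q\,p_q^\pm$. Up to sign
$\hp_{p\dn}\Psi^0$ is the elementary symmetric function
\[
e_{M-p}(X')=\sum_{a+b=M-p}e_a^-e_b^+,\qquad
\sum_ae^\pm_at^a=\exp\sum_{q\ge1}\frac{(-1)^{q-1}}q\,p_q^\pm t^q .
\]
This is the required expansion. The $p_q^\pm$ are independent bosons
with $\|p_q^\pm\|^2=q/2$, so $\sum_a\|e_a^\pm\|^2t^a=(1-t)^{-1/2}$. Thus
$\|e_a^-e_b^+\|^2=\gamma_a\gamma_b$.
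\end{proof}

\remark The $e_a^\pm$ are the undeformed versions of the one-spinon
highest weight vectors $\omega_{(a),1}$ of~\cite{JKKMP}.

\subsection{The Spin}

Let $N=L$ be even and
$S_q^+=\sum_j\zeta_j^{2q}\psi^\dagger_{j\up}\psi_{j\dn}$ with $0<q<L$.
For $i$ odd and $j>i$ even, let $\cP^s_{ij}$ have letters $\up$ at $i,j$
and dimers elsewhere. On the states with $D=0$ the operator $h$ is the
Haldane--Shastry Hamiltonian. Its ground state is $\Psi^\infty_{\cP_L}$,
and the $\Psi^\infty_{\cP^s_{ij}}$ are its polarized two-spinon states.
Denote their weights by
\[
w_{ij}=|\langle\Psi^\infty_{\cP^s_{ij}},S^+_{(i+j-1)/2}
\Psi^\infty_{\cP_L}\rangle|^2 .
\]

\begin{prop}\label{ffs}
Suppose that $S^+_q$ has a nonzero component from $\cH_{\cP_L}$ to a
block without holons. Then that block is $\cH_{\cP^s_{ij}}$ with
$q=(i+j-1)/2$. For all such $i,j$,
\[
|\langle\Psi_{\cP^s_{ij}},S_q^+\Psi_L\rangle|^2=w_{ij}\,\cF_{U,W}(i,j).
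\]
\end{prop}

\begin{proof}
$S_q^+$ commutes with $\tilde D$ and shifts $T$ by $q$ or $q-L$. With
$\st$ and $\sd$ exchanged, the component has the type $\delta=|A|/4$,
$\delta'=(2q-L-\sum_A\kappa_i)/2L$. The final spin is $1$, so $|A|\ge2$.
Proposition~\ref{select} forces $|A|=2$ and $\delta'=0$, and
Proposition~\ref{product} gives the formula.
\end{proof}

\section{Thermodynamic Limit}\label{sec:lim}

Set
\begin{gather*}
g(x)=(W+R(x))^2-U^2,\qquad
Q(x,y)=\bigl(4R(x)R(y)\bigr)^{-1/4}\bigl(R(x)+R(y)\bigr)^{-1/2},\\
F_{W,U}(x,y)=\frac{\sqrt{g(x)g(y)}}{2W}\,Q(x,y).
\end{gather*}
In Appendix~\ref{app:alt} we prove
\begin{equation}\label{sand}
\sqrt{g(x_{i-1})g(x_j)}\;Q(x_i,x_{j-1})\le2W\cF_{W,U}(i,j)
\le\sqrt{g(x_i)g(x_{j-1})}\;Q(x_{i-1},x_j).
\end{equation}
So $\cF_{W,U}(i,j)\to F_{W,U}(x,y)$ when $x_i\to x$, $x_j\to y$ and
$R(y)>0$. For $U\ne W$ the convergence is uniform.

\subsection{Quasiparticle Weight}

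For even $N\le L$, let $Z_{L,N}$ be the squared norm of the projection
of $\hp_{N/2,\dn}\Psi_N$ onto the ground states with $N-1$ electrons.

\begin{thm}
If $L\to\infty$ and $N/L\to\nu\in(0,1]$, then $Z_{L,N}$ tends
to~\eqref{Z}, read as $0$ at $\nu=1$, $U=W$. In particular, at half
filling,
\[
Z=\Bigl(1-\frac{U^2}{W^2}\Bigr)^{1/4}\quad(U<W),\qquad Z=0\quad(U\ge W).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{ground} the relevant ground states have the pattern
$\cP_{1N}$ or $\cP_{N-1,N}$. The second is reached only by $p=1$. So for
$N>2$, Proposition~\ref{ffZ} gives $Z_{L,N}=\cF_{W,U}(1,N)$ if
$\Psi_{\cP_{1N}}$ is a ground state, and $Z_{L,N}=0$ otherwise.

We have $R(-1)=W+U$ and $R(2\nu-1)=R_F$. If $R_F>0$, then
$\cF_{W,U}(1,N)$ tends to $F_{W,U}(-1,2\nu-1)$, which is~\eqref{Z}. If
$R_F=0$, it tends to $0$ by Lemma~\ref{crit}.

The energy of $\Psi_{\cP_{N-1,N}}$ exceeds that of $\Psi_{\cP_{1N}}$ by
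\[
2\varepsilon_s(x_{N-1})-2\sum_{m=1}^{N-1}(-1)^{m-1}\varepsilon_s(x_m).
\]
By Lemma~\ref{alt} this tends to $\varepsilon_s(2\nu-1)$. The limit is
positive unless $\nu=1$ and $U\ge W$. In that case~\eqref{Z} is $0$, and
both possible values of $Z_{L,N}$ tend to it.
\end{proof}

\remark For small $U$ the formula gives
$Z=1-\nu(2-\nu)U^2/4W^2+\cdots$, as does second order perturbation
theory. For $U\to\infty$ it gives $\sqrt{1-\nu}$, which is the jump of
the momentum distribution in the Gutzwiller state~\cite{MV}. On the line
$U=W$ it gives $(1-\nu)^{1/8}$. At half filling it is to be compared
with the Brinkman--Rice approximation $1-U^2/U_c^2$~\cite{BR}; the exact
$Z^{1/2}$ has the form of the Onsager--Yang magnetization~\cite{Yang}.

\subsection{Spectral Function of the Metal}

\begin{thm}
Let $U<W$. Let $\varphi$ be continuous and vanish on $[\omega_0,\infty)$
for some $\omega_0<(W-U)/2$. Let $L\to\infty$ through even values, with
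$2\pi\kappa_p/L\to k\ne0$. Then
$\langle\hp_{p\dn}\Psi_L,\varphi(\Omega)\hp_{p\dn}\Psi_L\rangle$ tends
to $0$ if $k>0$. If $k<0$ it tends to
\[
\int_0^1\frac{ds}{\pi\sqrt{s(1-s)}}\;F_{W,U}(x,y)\,
\varphi\bigl(\varepsilon_s(x)+\varepsilon_c(y)\bigr),
\]
where $x=-1+2s|k|/\pi$ and $y=1-2(1-s)|k|/\pi$.
\end{thm}

\begin{proof}
By concavity, $4\varepsilon_s(x)\ge(W-U)(1+x)$ and
$4\varepsilon_c(x)\ge(W+U)(1-x)$. By Lemma~\ref{energy} and~\eqref{TP},
\[
\Omega\ge(W-U)\frac{T_{\cP'}-T_{\cP_L}}L+o(1)\qquad\text{on }\cH_{\cP'}.
\]
A dimer in its upper state costs at least $W-U$. By
Proposition~\ref{ffe}, only the states $\Psi_{\cP_{2a+1,L-2b}}$ with
$a+b=L/2-p$ contribute for large $L$. There are none if $k>0$. If $k<0$,
the weights $\gamma_a\gamma_b$ form the discrete arcsine law for
$s=a/(a+b)$, which converges to $ds/(\pi\sqrt{s(1-s)})$. Now
use~\eqref{sand} and Lemma~\ref{energy}.
\end{proof}

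The spectrum for adding an electron follows by the symmetry
$\psi_{j\sigma}\leftrightarrow\psi^\dagger_{j\sigma}$, which fixes
$\Omega$ and reverses $k$.

\subsection{Spin Structure Factor of the Insulator}

Here we use the result of Haldane and Zirnbauer~\cite{HZ} (see
also~\cite{YSAK}) for the Haldane--Shastry chain. In spinon variables it
states that $L^{-2}\sum w_{ij}\,\delta_{(x_i,x_j)}$ converges weakly to
the measure
\[
d\mu=\frac{(y-x)\,dx\,dy}{8\sqrt{(1-x^2)(1-y^2)}}\qquad(-1<x<y<1)
\]
of total mass $\frac12$.

\begin{thm}
Let $U>W$. Let $\varphi(k,\omega)$ be continuous and vanish for
$\omega\ge\omega_0$, where $\omega_0<U-W$. As $L\to\infty$ through even
values,
\begin{multline*}
\frac1{L^2}\sum_{q=1}^{L-1}\Bigl\langle S_q^+\Psi_L,
\varphi\Bigl(\frac{2\pi q}L,\Omega\Bigr)S_q^+\Psi_L\Bigr\rangle\\
\longrightarrow\int F_{U,W}(x,y)\,
\varphi\Bigl(\pi+\frac\pi2(x+y),\,\varepsilon_s(x)+\varepsilon_s(y)\Bigr)\,d\mu .
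\end{multline*}
\end{thm}

\begin{proof}
With $L$ electrons the number of holons is even. We have
$\varepsilon_c\ge(U-W)/2$ and $R\ge U-W$. By Lemma~\ref{energy}, a state
which contributes for large $L$ has no holon and no upper dimer. The
claim follows from Proposition~\ref{ffs} and from~\eqref{sand} with $U$
and $W$ exchanged.
\end{proof}

\remark The two-spinon continuum ends at $W^2/4U$, so the theorem covers
all of it once $U>(1+\sqrt2)W/2$. At momentum $\pi$ and zero energy the
Haldane--Shastry weight is multiplied by
$F_{U,W}(-1,1)=(1-W^2/U^2)^{1/4}$. Thus the antiferromagnetic weight of
the insulator and the quasiparticle weight of the metal are exchanged by
$U\leftrightarrow W$.

\appendix

\section{A Commutator Identity}\label{app:G}

We prove~\eqref{Gid}. Put $c=\sum_{k\ne j}|\tau_{jk}|^2=(L^2-1)/12$. A
primed sum runs over ordered triples of distinct indices.

We have $T_+=\sum_{j<k}X_{jk}$, where the two-site operator
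$X_{jk}=X_{kj}$ sends
$\psi^\dagger_{j\up}\psi^\dagger_{k\dn}+\psi^\dagger_{k\up}\psi^\dagger_{j\dn}$
to $2\tau_{jk}(\psi^\dagger_{j\db}-\psi^\dagger_{k\db})$ and kills the
orthogonal complement. For distinct $j,k,l$ this gives
\begin{align*}
[X_{jk}^\dagger,X_{jk}]
&=2|\tau_{jk}|^2\bigl(P_jP_k(1+\Pi_{jk})-\bar P_j\bar P_k(1-\Pi_{jk})\bigr),\\
X_{jk}^\dagger X_{jl}
&=\tau_{kj}\tau_{jl}P_jP_k\bar P_l\,\Pi_{kl}(1+\Pi_{jl}),\\
X_{jl}X_{jk}^\dagger
&=-\tau_{kj}\tau_{jl}\bar P_jP_k\bar P_l\,\Pi_{kl}(1-\Pi_{jk}).
\end{align*}
From $\tau_{kj}\tau_{jl}=\tau_{kl}(\theta_{kj}+\theta_{jl})$ we get
$\sum_{j\ne k,l}\tau_{kj}\tau_{jl}=-2\tau_{kl}\theta_{kl}$. Hence
$G=c(2n-L)+G_2+G_3$, with
\begin{align*}
G_2&=2\sum_{j<k}|\tau_{jk}|^2(P_jP_k+\bar P_j\bar P_k)\Pi_{jk}
-2\sum_{k\ne l}\tau_{kl}\theta_{kl}P_k\bar P_l\Pi_{kl},\\
G_3&={\sum}'\tau_{kj}\tau_{jl}P_k\bar P_l
\bigl(P_j\Pi_{kl}\Pi_{jl}-\bar P_j\Pi_{kl}\Pi_{jk}\bigr).
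\end{align*}

Since $-2|\tau_{ab}|^2\zeta_a/\zeta_b=2\tau_{ab}\theta_{ab}+\tau_{ab}$,
the operator $h$ is carried to $cL-G_2+T_0$.

Next, $(u_{ab}K_{ab})^2=|\tau_{ab}|^2$, so $Y_a^2$ is $c$ plus the sum
over distinct $b,b'\ne a$ of
\[
m_{abb'}K_{ab}K_{ab'},\qquad
m_{abb'}=\bigl(\theta_{ab}+\tfrac12\sgn(a-b)\bigr)
\bigl(\theta_{bb'}+\tfrac12\sgn(a-b')\bigr).
\]
The permutation $K_{ab}K_{ab'}$ is unchanged by cyclic rotation of
$a,b,b'$. The three rotations of $m_{abb'}$ add up to zero: the terms
quadratic in $\theta$ give $-\frac14$, the constant terms give
$\frac14$, and the linear terms cancel. So in $\sum_{a\le n}Y_a^2$ a
triple of spin particles contributes nothing. A triple with two spin
particles contributes minus the term of its charge particle. After
conjugation by $\zeta_1\cdots\zeta_n$ we obtain
\[
\sum_{a\le n}Y_a^2=cn+\Bigl({\sum_{a\le n<b,b'}}^{\!\!\!\prime}
-{\sum_{b,b'\le n<a}}^{\!\!\!\prime}\ \Bigr)
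\tau_{ab}\tau_{bb'}K_{ab}K_{ab'} ,
\]
which is carried to $cn-G_3$. Altogether
$G=3cn+T_0-\sum_{a\le n}Y_a^2-h$. This is~\eqref{Gid}.

\section{Alternating Sums}\label{app:alt}

\begin{lem}\label{alt}
Let $j-i$ be odd and positive, and let $f_{i-1},\dots,f_j$ be a concave
sequence. Then
\[
\frac{f_{i-1}+f_j}2\le\sum_{m=i}^{j-1}(-1)^{m-i}f_m\le\frac{f_i+f_{j-1}}2 .
\]
The first inequality is strict if the sequence is strictly concave.
\end{lem}

\begin{proof}
Add the inequalities $2f_m\ge f_{m-1}+f_{m+1}$ over $m=i,i+2,\dots,j-1$,
and then over $m=i+1,\dots,j-2$.
\end{proof}

We prove~\eqref{sand}. The function
$\log g=\log(W+U+R)+\log(W-U+R)$ is concave, so Lemma~\ref{alt} bounds
the first product in~\eqref{cF}. Since $\sum\chi_m=1$, the logarithm of
the second product is
\begin{equation}\label{fru}
\int_0^\infty\bigl(\phi(t)^2-e^{-t}\bigr)\frac{dt}t,\qquad
\phi(t)=\sum_{m=i}^{j-1}\chi_me^{-tR_m}.
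\end{equation}
The sequence $e^{-tR_m}$ is convex. So $2\phi(t)$ lies between
$e^{-tR_i}+e^{-tR_{j-1}}$ and $e^{-tR_{i-1}}+e^{-tR_j}$. Substituting
these bounds in~\eqref{fru} gives $\log Q(x_i,x_{j-1})$ and
$\log Q(x_{i-1},x_j)$.

\begin{lem}\label{crit}
If $U=W$ and $N/L\to1$, then $\cF_{W,U}(1,N)\to0$.
\end{lem}

\begin{proof}
Put $\rho=R_{N-1}$, so that $\rho\to0$. By Lemma~\ref{alt} the first
product in~\eqref{cF} is $O(\rho^{1/2})$. The bound above gives
$\phi(t)\le\frac12(1+e^{-2Wt})$. Also $\phi(t)\le e^{-t\rho}$, because
$e^{-tR_m}$ increases with $m$. Use the first bound for $t\le1/\rho$ and
the second for $t\ge1/\rho$. Then~\eqref{fru} is at most
$\frac14\log(1/\rho)+O(1)$, and so $\cF_{W,U}(1,N)=O(\rho^{1/4})$.
\end{proof}

\end{document}
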